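\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Additivity in a space of conceptual variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let an inaccessible conceptual variable vary in a compact space, and let a question to nature be a finite partition of unity into sharp functions on this space. Suppose that the real variables which are linear in some question are closed under addition. I prove that if a symmetry group acts transitively, then the space is a finite union of spheres or projective spaces, and the sharp functions are given by the Born formula. No Hilbert space or group representation is assumed. The group can be replaced by one normalization identity, and all solutions are then classified: on a connected space with at least three answers to each question, the symmetry is itself a consequence. In the complex case every unit vector is the answer to a question, and model reduction to an orbit gives exactly the eigenvalues. It also follows that a self-dual state space with orthonormal spectral decompositions belongs to a Euclidean Jordan algebra. This removes hypotheses from the characterizations of Barnum and Hilgert, of Niestegge, and of Arai, Ono and Umekawa.
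\end{abstract}

\maketitle

\section{Introduction}

Helland [1] proposed to obtain the Hilbert space axiom of quantum theory from a group $K$ acting on the space $\Phi$ of an inaccessible conceptual variable. Accessible variables, or e-variables, are functions on $\Phi$. Their operators are built from coherent states, and quantization is the reduction of a statistical model to an orbit.

That construction leaves three things open. It starts from a unitary representation, so the Hilbert space is an input. The Born formula requires separate postulates. And [1] asks, without answering, when every state vector corresponds to a question together with an answer; see also [2]. Later versions of the theory [3,4] attach a Hilbert space to any two complementary variables, but they still treat the Born formula separately and admit only some vectors as states [5].

In this paper I settle these three points for questions with finitely many answers. The central assumption is suggested by the spin example of [1]: the sum of two spin components $a\cdot\phi$ and $b\cdot\phi$ is again proportional to a spin component, although the two cannot be measured together. I assume the corresponding additivity in general.

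With a transitive group, additivity determines $\Phi$, the operators and the probabilities (Theorem 3). The group is needed mainly to prove one normalization identity, and Theorem 2 classifies all additive systems satisfying that identity. For a connected space with at least three answers, only real, complex and quaternionic quantum theory and the octonionic plane remain. Theorem 4 singles out the complex case and gives the quantization. The hypotheses are necessary as well as sufficient, and Section V shows that a transitive group alone is not enough.

The setting is that of Mielnik's transition probability spaces [6], without his symmetry axiom, and additivity of observables is an old postulate [7]. The known routes from spectral decompositions to Jordan algebras use further assumptions. Alfsen and Shultz [8] assume that two pure states generate a Hilbert ball, or else that transition probabilities are symmetric and filters preserve purity. Landsman [9] assumes a two-sphere property. Barnum and Hilgert [10] assume a group that is transitive on the ordered frames of every size, and a related result [11] assumes a homogeneous cone. Niestegge [12,13] studies a framework very close to the present one, and reaches Jordan algebras under the symmetry assumption of [10]. Most recently, Arai, Ono and Umekawa [14] obtain self-duality and orthonormal spectral decompositions from a second-order condition on entropy, and add a third-order condition to obtain the Jordan product.

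The main new step here is Theorem 1, which shows by a variational argument that any two points lie in a subsystem with two answers. The second is Lemma 8, which derives the symmetry of the transition probabilities. Section IV E gives the resulting improvements of [10] and [12--14].

\section{Basic setting}

Let $\Phi$ be a nonempty compact Hausdorff space. For each $\phi\in\Phi$ let a function $\theta_\phi:\Phi\to[0,1]$ be given, with $\theta_\phi(\psi)$ jointly continuous. One may regard $\theta_\phi(\psi)$ as the parameter of a yes/no experiment designed to recognize $\phi$, when the true value is $\psi$. I call $\theta$ symmetric if $\theta_\phi(\psi)=\theta_\psi(\phi)$ always holds. This is not assumed.
\bigskip

\textit{Postulate 1 (sharpness). $\theta_\phi(\psi)=1$ if and only if $\psi=\phi$.}
\bigskip

\textit{Definition 1. A \emph{question} is a finite set $a\subset\Phi$ with $\sum_{\phi\in a}\theta_\phi=1$. Its points are its \emph{answers}, and its e-variable is $\theta^a=(\theta_\phi)_{\phi\in a}$. A \emph{linear e-variable} is a function}
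\begin{equation}
f=\sum_{\phi\in a}u_\phi\theta_\phi ,
\label{diag}
\end{equation}
\textit{where $a$ is a question and the $u_\phi$ are real. I then say that $a$ \emph{diagonalizes} $f$.}
\bigskip

For distinct answers $\phi,\psi$ to one question we have $\theta_\phi(\psi)=0$. Hence $u_\phi=f(\phi)$ in (\ref{diag}). Every value of $f$ is a convex combination of these numbers, so $f$ attains its maximum and its minimum on $a$.
\bigskip

\textit{Postulate 2 (additivity). Each $\theta_\phi$ is a linear e-variable, and so is the sum of any two linear e-variables.}
\bigskip

Thus the linear e-variables form the vector space $E$ spanned by the $\theta_\phi$. It carries the pointwise order and the supremum norm. Write $\delta_\psi(f)=f(\psi)$. Postulates 1 and 2 are assumed in all the lemmas below.
\bigskip

\textit{Lemma 1. The space $E$ is finite-dimensional. Every positive linear functional on $E$ is a finite nonnegative combination of the $\delta_\psi$. If $f\in E$ attains its maximum or minimum at $\phi$, then some question containing $\phi$ diagonalizes $f$.}
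\bigskip

\textit{Proof.} Cover $\Phi$ by finitely many, say $N$, open sets $O$ such that $\theta_\phi(\psi)>0$ on $O\times O$. A question has at most one point in each. The unit ball of $E$ therefore lies in the set of sums $\sum_{i\le N}u_i\theta_{\phi_i}$ with $|u_i|\le1$. This set is compact, since $\phi\mapsto\theta_\phi$ is norm continuous. Hence $\dim E<\infty$.

The $\delta_\psi$ form a compact subset of the hyperplane $\{\sigma:\sigma(1)=1\}$, so they generate a closed cone. The second statement follows by separation.

If $f$ is maximal at $\phi$, then $\phi$ is the only maximum point of $f+\theta_\phi$. A question diagonalizing $f+\theta_\phi$ thus contains $\phi$, and it diagonalizes $f$. For a minimum, use $-f$.
\bigskip

In particular, $0\le f\le 1$ and $f(\phi)=1$ imply $f\ge\theta_\phi$, which is the property $(*)$ of [12]. Write $\phi\perp\psi$ if $\theta_\phi(\psi)=0$, and call such points orthogonal. In that case $\theta_\psi\le1-\theta_\phi$, so $\theta_\psi(\phi)=0$. Orthogonality is therefore a symmetric relation.
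\bigskip

\textit{Definition 2. An \emph{event} is a function $e=\sum_{\phi\in b}\theta_\phi$, where $b$ is a subset of a question. Any such $b$ is a \emph{splitting} of $e$. Put $\Phi_e=\{\phi:e(\phi)=1\}$, and let $E_e$ be the span of $\{\theta_\phi:\phi\in\Phi_e\}$.}
\bigskip

If $e$ is an event, so is $1-e$, and splittings of $e$ and $1-e$ together form a question. The set $\Phi_e$ consists of the points orthogonal to a splitting of $1-e$.
\bigskip

\textit{Lemma 2. Let $b$ be a splitting of $e$, and let $f\in E$.}

\textit{(i) If $0\le f\le1$ and $f=1$ on $b$, then $f\ge e$. Hence an event $e$ is determined by $\Phi_e$.}

\textit{(ii) If $f\ge0$ and $f=0$ on $b$, then $f\in E_{1-e}$.}

\textit{(iii) If $f\in E_e$, then $f=\sum_{\phi\in b'}f(\phi)\theta_\phi$ for some splitting $b'$ of $e$. Every point of $\Phi_e$ belongs to a splitting of $e$.}
\bigskip

\textit{Proof.} (i) For $\phi\in b$, the function $f-\theta_\phi$ lies between 0 and 1 and equals 1 on the rest of $b$. Use induction.

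(ii) Diagonalize $f$. Each $\theta_\phi$ with a positive coefficient vanishes on $b$, so $\phi\in\Phi_{1-e}$.

(iii) Since $\theta_\phi\le e$ for $\phi\in\Phi_e$, we have $|f|\le ce$ for some $c\ge0$. Then $g=f+(c+1)e$ satisfies $e\le g\le(2c+1)e$. Diagonalize $g$, and let $b'$ be the set of points with positive coefficients. The event $e'$ with splitting $b'$ has the same zeros as $g$, and hence as $e$. By (i), $1-e'=1-e$. Now subtract $(c+1)e$ from $g$. Finally, when $f=\theta_\phi$, the set $b'$ must contain the maximum point $\phi$.
\bigskip

The last postulate takes the place of the group.
\bigskip

\textit{Postulate 3 (balance). For every question $a$ and every $\psi\in\Phi$ we have $\sum_{\phi\in a}\theta_\psi(\phi)=1$.}
\bigskip

In statistical terms, a uniform prior on the answers gives each linear e-variable a mean that does not depend on the question. Balance is automatic when $\theta$ is symmetric. Theorem 3 will show that it also follows from a transitive group.

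\section{Coupling different questions together}

Postulates 1--3 are assumed throughout this section.

\subsection{Focusing on an event}

By balance, $\tr f=\sum_{\phi\in a}f(\phi)$ does not depend on the question $a$, and $\tr\theta_\psi=1$. Hence every question has $n=\tr1$ answers. Every splitting of $e$ has $\tr e$ points, and this number is called the rank of $e$. The functional $\sum_{\phi\in b}\delta_\phi$ is also the same for all splittings $b$ of $e$, as one sees by adding a fixed splitting of $1-e$.

The next lemma is an analogue of the Peierls inequality for matrices.
\bigskip

\textit{Lemma 3. Let $s:\mathbb{R}\to\mathbb{R}$ be strictly convex and continuously differentiable, and put}
\begin{equation}
S(f)=\max_a\sum_{\phi\in a}s(f(\phi)).
\end{equation}
\textit{The maximum is attained exactly at the questions that diagonalize $f$. The function $S$ is convex and differentiable, and for any such question}
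\begin{equation}
dS_f=\sum_{\phi\in a}s'(f(\phi))\delta_\phi .
\label{grad}
\end{equation}

\textit{Proof.} Let $a$ diagonalize $f$, and let $a'$ be any question. Jensen's inequality and balance give
\[
\sum_{\chi\in a'}s(f(\chi))\le\sum_{\chi\in a'}\sum_{\phi\in a}\theta_\phi(\chi)s(f(\phi))=\sum_{\phi\in a}s(f(\phi)).
\]
Collect equal coefficients in (\ref{diag}), so that $f=\sum_u ue_u$ with events $e_u$. Equality above requires each $\chi\in a'$ to lie in some $\Phi_{e_u}$. Lemma 2(i) then gives
\[
\sum_{\chi\in a'\cap\Phi_{e_u}}\theta_\chi\le e_u .
\]
Both sides sum to 1 over $u$, so equality holds. Thus $a'$ is a union of splittings of the $e_u$. It diagonalizes $f$, and it gives the same right-hand side of (\ref{grad}) as $a$ does. Call this functional $\sigma_f$.

Being a maximum of convex functions, $S$ is convex, and $\sigma_f$ is a subgradient at $f$. Hence
\[
\sigma_f(h)\le S(f+h)-S(f)\le\sigma_{f+h}(h).
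\]
The ordered questions form a compact subset of $\Phi^n$, and diagonalization is preserved under limits. So $\sigma_f$ is continuous in $f$, and (\ref{grad}) follows.
\bigskip

\textit{Lemma 4. For each event $e$ and each $f\in E$ there is a unique $U_ef\in E_e$ that agrees with $f$ on $\Phi_e$. The map $U_e$ is linear and positive. Put $V_\phi=U_{1-\theta_\phi}$. If $\{\phi_1,\dots,\phi_k\}$ is a splitting of $1-e$, then}
\begin{equation}
U_e=V_{\phi_k}\cdots V_{\phi_1}.
\label{prod}
\end{equation}

\textit{Proof.} Take $s(x)=x^2/2$, so that $S(f)\ge\|f\|^2/2$. For any $\sigma\in E^*$ the function $S-\sigma$ has a minimum. By (\ref{grad}), $\sigma$ is then a combination of the $\delta_\phi$ with $\phi$ in a single question.

Identify $\sigma$ with the function $\psi\mapsto\sigma(\theta_\psi)$. Then $\delta_\phi$ becomes the transposed function $\theta'_\phi(\psi)=\theta_\psi(\phi)$. By balance, each question is also a question for $\theta'$. So $\theta'$ satisfies Postulates 1 and 2. It has the same orthogonality relation as $\theta$, so $\Phi_e$ is also the set belonging to an event of $\theta'$.

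By Lemma 2(iii) for $\theta'$, each $\sigma$ in the span of $\{\delta_\psi:\psi\in\Phi_e\}$ has the form $\sum_{\chi\in b'}\sigma(\theta_\chi)\delta_\chi$ with $b'\subset\Phi_e$. Such a $\sigma$ is zero if it vanishes on $E_e$. The space of restrictions of members of $E$ to $\Phi_e$ therefore has dimension at most $\dim E_e$. By Lemma 2(iii) for $\theta$, a member of $E_e$ is zero, or nonnegative, as soon as it is so on $\Phi_e$. This gives existence, uniqueness, linearity and positivity.

For $f\ge0$, the function $V_{\phi_k}\cdots V_{\phi_1}f$ is nonnegative, agrees with $f$ on $\Phi_e$, and vanishes at every $\phi_i$. It lies in $E_e$ by Lemma 2(ii). Since such $f$ span $E$, this proves (\ref{prod}).

\subsection{Two points lie on a line}

No differentiable structure on $\Phi$ has been assumed, and the next lemma provides a substitute. Fix $\phi$ and put
\[
\pi f=f-f(\phi)\theta_\phi-V_\phi f .
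\]
Then $\pi$ projects $E$ onto the space $W$ of functions that vanish at $\phi$ and at all points orthogonal to $\phi$. Note that $\pi1=\pi\theta_\phi=0$, and that the trace vanishes on $W$.
\bigskip

\textit{Lemma 5. For every sufficiently small $w\in W$ there is a point $\chi(w)\in\Phi$ such that, as $w\to0$,}
\[
\theta_{\chi(w)}=\theta_\phi+w+o(\|w\|).
\]

\textit{Proof.} Let $\Omega=\{f\in E:f\ge0,\ \tr f=1\}$, a compact convex set, and define
\[
\gamma(w)=\min\{1-f(\phi):f\in\Omega,\ \pi f=w\}.
\]
This function is convex and nonnegative, and $\gamma(0)=0$. It is finite near 0, since $n^{-1}+w\in\Omega$ for small $w$.

Let $\ell$ be a subgradient of $\gamma$ at 0. Then $\rho=\tr-\delta_\phi-\ell\circ\pi$ is a positive functional with $\rho(\theta_\phi)=0$. By Lemma 1 it is a combination of evaluations at points orthogonal to $\phi$. Hence $\rho$ vanishes on $W$, which means that $\ell=0$. A convex function with a single subgradient at a point is differentiable there, and its nearby subgradients converge to the derivative ([15], Theorems 25.1 and 24.5). Thus $\gamma(w)=o(\|w\|)$, and subgradients $\ell_w$ at $w$ tend to 0 with $w$.

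Let $f_w$ attain the minimum defining $\gamma(w)$. Then
\[
f_w=(1-\gamma(w))\theta_\phi+V_\phi f_w+w .
\]
The function $V_\phi f_w$ is nonnegative with trace $\gamma(w)$, so its norm is at most $\gamma(w)$. Hence $f_w=\theta_\phi+w+o(\|w\|)$.

It remains to show that $f_w$ is one of the $\theta_\chi$. By the subgradient inequality, $f_w$ maximizes $F(f)=f(\phi)+\ell_w(\pi f)$ over $\Omega$. Diagonalizing $f_w$ expresses it as a convex combination, and each $\theta_\chi$ with positive weight also maximizes $F$. So $F(\theta_\chi)\ge F(\theta_\phi)=1$. For small $w$ this forces $\theta_\chi(\phi)>1/2$, which can hold for only one answer $\chi$ to a question.
\bigskip

\textit{Definition 3. A \emph{line} is a set $\Phi_e$, where $e$ is an event of rank two.}
\bigskip

\textbf{Theorem 1.} \textit{Any two distinct points $\phi,\psi$ lie on a line $\Phi_e$, and}
\begin{equation}
V_\phi\theta_\psi=(1-\theta_\psi(\phi))(e-\theta_\phi).
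\label{line}
\end{equation}
\textit{For any nonzero event $e'$ and any $\chi\in\Phi$, the function $U_{e'}\theta_\chi$ is a nonnegative multiple of some $\theta_\eta$ with $\eta\in\Phi_{e'}$.}
\bigskip

\textit{Proof.} Take $s(x)=\exp(-cx)$ with $c>0$. First let $(\phi,\psi)$ minimize $S(\theta_\phi+\theta_\psi)$ over $\Phi\times\Phi$, and put $f=\theta_\phi+\theta_\psi$. Varying $\phi$ as in Lemma 5 shows that $dS_f$ vanishes on $W$. Put
\[
g=f-\pi f=f(\phi)\theta_\phi+V_\phi f .
\]
By convexity, $S(g)\ge S(f)-dS_f(\pi f)=S(f)$. By Lemma 2(iii), $g$ is diagonalized by a question $a$ containing $\phi$. Since $f=g$ on $a$,
\[
\sum_{\chi\in a}s(f(\chi))=S(g)\ge S(f).
\]
By Lemma 3, $a$ diagonalizes $f$. It then diagonalizes $\theta_\psi=f-\theta_\phi$, so $\psi\in a$. Thus $f$ vanishes on at least $n-2$ points of $a$, and the minimum is at least $n-2$.

Now let $\phi\ne\psi$ be arbitrary. Diagonalize $\theta_\phi+\theta_\psi$, with coefficients $u_1,\dots,u_n\ge0$. We have shown that
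\[
\sum_{i=1}^n\exp(-cu_i)\ge n-2\quad\text{for all }c>0 .
\]
Letting $c\to\infty$ shows that at least $n-2$ coefficients are zero. Both $\phi$ and $\psi$ are orthogonal to these $n-2$ answers, so they lie on the line of the other two.

By Lemma 2(iii), $e=\theta_\phi+\theta_{\phi'}$ for some $\phi'$. The function $V_\phi\theta_\psi$ is nonnegative, and it vanishes at $\phi$ and on $\Phi_{1-e}$. By Lemma 2(ii) it is a multiple of $\theta_{\phi'}$. Its value at $\phi'$ is $\theta_\psi(\phi')$, which equals $1-\theta_\psi(\phi)$ by balance. This proves (\ref{line}). Since $V_\phi\theta_\phi=0$, the last statement follows from (\ref{prod}).

\subsection{Symmetry as a consequence}

Let $X\ne0$ be a finite-dimensional real normed space that is smooth and strictly convex. For a unit vector $y$, let $y^*$ be the unique functional of norm one with $y^*(y)=1$. The unit sphere of $X$, with
\begin{equation}
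\theta_x(y)=\tfrac12(1+y^*(x)),
\label{bit}
\end{equation}
will be called a \emph{normed bit}. These are the generalized spin factors of [16]. The questions are the antipodal pairs, and Postulates 1--3 are immediate. If the norm is Euclidean, then $\theta$ is symmetric.
\bigskip

\textit{Lemma 6. Every line is a normed bit. In particular, it either has two points or is infinite and connected.}
\bigskip

\textit{Proof.} Let $X=\{f\in E_e:\tr f=0\}$. By Lemma 2(iii), its unit sphere consists of the functions $x_\phi=2\theta_\phi-e$ with $\phi\in\Phi_e$. The functionals $\delta_\psi$, $\psi\in\Phi_e$, form a compact symmetric norming set for $X$, so their convex hull is the dual unit ball. On the line, $x_\phi(\psi)=2\theta_\phi(\psi)-1$, and this equals 1 only for $\psi=\phi$. Hence $\delta_\phi$ is the only norming functional at $x_\phi$, and it norms no other unit vector. This gives smoothness, strict convexity and (\ref{bit}).
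\bigskip

\textit{Lemma 7. The space $\Phi$ has finitely many connected components. They are mutually orthogonal, and each satisfies Postulates 1--3. Every line inside a component is connected.}
\bigskip

\textit{Proof.} By Theorem 1, a point is orthogonal either to exactly one point of a given line or to all of them. Write $\phi\sim\psi$ if some point is orthogonal to neither. For distinct $\phi,\psi$ on a line, it follows that $\phi\sim\psi$ exactly when the line is infinite.

The relation is reflexive and symmetric. For transitivity, let $\xi$ be orthogonal to neither of $\phi,\psi$, and $\eta$ to neither of $\psi,\chi$. If $\xi=\eta$, then $\phi\sim\chi$. Otherwise the point $\psi$ shows that $\xi\sim\eta$, so these two lie on an infinite line. Each of $\phi$ and $\chi$ is orthogonal to just one point of this line, so again $\phi\sim\chi$.

The equivalence classes are connected by Lemma 6, and different classes are orthogonal. For a question $a$, the sum of the $\theta_\phi$ over the points of $a$ in one class is therefore the indicator function of that class. So the classes are finitely many, open and closed, and of the form $\Phi_e$. They are the components. The questions of such a component are the splittings of $e$. Postulate 2 for the component follows from Lemma 2(iii), and the other two postulates are inherited.
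\bigskip

\textit{Lemma 8. If $\Phi$ is connected and $n\ge3$, then $\theta$ is symmetric.}
\bigskip

\textit{Proof.} By Theorem 1 it suffices to show that each line $\Phi_e$ has a Euclidean norm. Let $C$ be the cone of nonnegative functions in $E_e$. By Lemma 2(iii), its boundary $\partial C$ consists of the nonnegative multiples of the $\theta_\xi$ with $\xi\in\Phi_e$.

Take any splitting $\{\phi,\phi'\}$ of $e$, and a point $\chi\in\Phi_{1-e}$. For $\eta$ on the line with splitting $\{\phi',\chi\}$, the function $e'=\theta_\phi+\theta_\eta$ is an event. Let $T$ be the restriction of $U_eU_{e'}$ to $E_e$. By Theorem 1, $T(\partial C)\subset\partial C$, and
\[
T\theta_\phi=\theta_\phi,\qquad T\theta_{\phi'}=c\,\theta_{\phi'},\qquad c=\theta_{\phi'}(\eta)\theta_\eta(\phi').
\]
Indeed, $U_{e'}\theta_{\phi'}$ and $U_e\theta_\eta$ vanish at $\phi$, so they are multiples of $\theta_\eta$ and $\theta_{\phi'}$, respectively. The line over which $\eta$ varies is connected. Hence $c$ takes every value between 1, at $\eta=\phi'$, and 0, at $\eta=\chi$.

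Suppose that $c>0$, so that $Te$ is interior to $C$. If $Tz=0$ with $z\ne0$, the straight line $e+\mathbb{R}z$ would contain a point of $\partial C$ that is mapped to $Te$. This is impossible, so $T$ is invertible. The closed cone $T(C)\subset C$ meets the interior of $C$ and has no boundary point there. Hence $T(C)=C$. Using inverses and scalar multiples, we obtain for every $\alpha>0$ an automorphism $T_\alpha$ of $C$ with $T_\alpha\theta_\phi=\alpha\theta_\phi$ and $T_\alpha\theta_{\phi'}=\theta_{\phi'}$.

Now use the Koecher--Vinberg characteristic function ([17], Chapter I),
\[
\kappa(f)=\int_{C^*}\exp(-\sigma(f))\,d\sigma ,
\]
where $C^*$ is the dual cone and $f$ is interior to $C$. The Hessian $B$ of $\log\kappa$ at $e$ is the covariance form of a probability density, so it is positive definite. A change of variables gives
\[
\kappa(\alpha\theta_\phi+\beta\theta_{\phi'})=|\det T_\alpha|^{-1}\kappa(\theta_\phi+\beta\theta_{\phi'}).
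\]
Taking the mixed derivative of the logarithm at $\alpha=\beta=1$ yields $B(\theta_\phi,\theta_{\phi'})=0$. Since $x_\phi=\theta_\phi-\theta_{\phi'}$ and $e=\theta_\phi+\theta_{\phi'}$, we get
\[
B(x_\phi,x_\phi)=B(e,e).
\]
The form $B$ does not depend on the splitting. So the unit sphere of $X$ is an ellipsoid.

\section{Operators and quantization}

\subsection{Brief discussion of Jordan algebras}

A Euclidean Jordan algebra is a finite-dimensional real vector space with a commutative bilinear product and a unit, subject to two conditions. Multiplication by $f$ commutes with multiplication by $f\circ f$, and a sum of squares vanishes only if each element squared is zero.

I use the following facts [17,18]. Such an algebra is a direct sum of simple ones. The simple ones are $\mathbb{R}$, the spin factors, the Hermitian $r\times r$ matrices over $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$ with $r\ge3$, and the Hermitian $3\times3$ matrices over the octonions. Their primitive idempotents form, respectively, a point, a Euclidean sphere, a projective space and the octonionic projective plane. In each case the automorphisms act transitively on this set.

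Every element is a real combination of orthogonal primitive idempotents that sum to the unit. The primitive idempotents are unit vectors for the inner product $\tr(p\circ q)$, and their inner products are nonnegative. Consequently
\begin{equation}
\theta_p(q)=\tr(p\circ q)
\label{born}
\end{equation}
satisfies Postulates 1--3. Over $\mathbb{R}$, $\mathbb{C}$ and $\mathbb{H}$ this is the Born formula $\theta_\phi(\psi)=|\langle\phi|\psi\rangle|^2$.

\subsection{The classification}

\textbf{Theorem 2.} \textit{Postulates 1--3 hold if and only if $\Phi$ is a finite union of mutually orthogonal components, each of which is one of the following:}

\textit{(a) a point;}

\textit{(b) a connected normed bit;}

\textit{(c) the space of rays in $\mathbb{R}^r$, $\mathbb{C}^r$ or $\mathbb{H}^r$, $r\ge3$, with $\theta_\phi(\psi)=|\langle\phi|\psi\rangle|^2$;}

\textit{(d) the octonionic projective plane, with (\ref{born}).}

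\textit{If in addition $\theta$ is symmetric, then $E$ is a Euclidean Jordan algebra. Its primitive idempotents are the $\theta_\phi$, and $f(\phi)=\tr(f\circ\theta_\phi)$.}
\bigskip

\textit{Proof.} Suppose first that the postulates hold and that $\theta$ is symmetric. The product is constructed as in Alfsen and Shultz [8]. Put
\[
L_\phi f=\tfrac12\big(f+f(\phi)\theta_\phi-V_\phi f\big).
\]
For distinct $\phi,\psi$ on a line $\Phi_e$, equation (\ref{line}) gives
\[
L_\phi\theta_\psi=\tfrac12\big(\theta_\phi+\theta_\psi-(1-\theta_\psi(\phi))e\big)=L_\psi\theta_\phi .
\]
For $f=\sum_i\alpha_i\theta_{\phi_i}$ and $g=\sum_j\beta_j\theta_{\psi_j}$ we may therefore define
\[
f\circ g=\sum_i\alpha_iL_{\phi_i}g=\sum_j\beta_jL_{\psi_j}f .
\]
The two expressions show that the result does not depend on either representation. The product is bilinear and commutative. It has unit 1, because $L_\phi1=\theta_\phi$.

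Let $a$ diagonalize $f$. The $\theta_\phi$ with $\phi\in a$ are orthogonal idempotents, so $f\circ f=\sum_{\phi\in a}f(\phi)^2\theta_\phi$. In particular, $\tr(f\circ f)>0$ for $f\ne0$. By (\ref{prod}), the maps $V_\phi$ with $\phi\in a$ commute, and each map $g\mapsto g(\phi)\theta_\phi$ is a product of them. Hence the $L_\phi$ with $\phi\in a$ commute, and so do the multiplications by $f$ and by $f\circ f$. Thus $E$ is a Euclidean Jordan algebra.

The idempotents are the events, and the primitive ones are those of rank one. So $\tr$ is the Jordan trace. From $\tr V_\phi f=\tr f-f(\phi)$ we get $\tr(f\circ\theta_\phi)=f(\phi)$.

In general, Lemma 7 allows us to assume that $\Phi$ is connected. If $n=1$, it is a point. If $n=2$, Lemma 6 applies. If $n\ge3$, then $\theta$ is symmetric by Lemma 8, so $E$ is a Euclidean Jordan algebra. It is simple, since its primitive idempotents form a connected set. This gives (c) or (d).

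Conversely, all the listed spaces satisfy the postulates. So does an orthogonal union, whose questions are unions of one question from each component.

\subsection{A transitive group}

I now return to the setting of [1], where a group acts transitively on $\Phi$. Balance is no longer assumed.
\bigskip

\textbf{Theorem 3.} \textit{Assume Postulates 1 and 2, and let a group $K$ act transitively on $\Phi$ with $\theta_{k\phi}(k\psi)=\theta_\phi(\psi)$. Then Postulate 3 holds and $\theta$ is symmetric. Hence $\Phi$ is the set of primitive idempotents of a Euclidean Jordan algebra whose simple summands are isomorphic, and $\theta$ is given by (\ref{born}). Every such algebra occurs.}
\bigskip

\textit{Proof.} The group acts isometrically on $E$ by $(kf)(\phi)=f(k^{-1}\phi)$, and $k\theta_\phi=\theta_{k\phi}$. Its closure in $GL(E)$ still permutes the compact set $P=\{\theta_\phi:\phi\in\Phi\}$ and preserves $\theta$. We may thus take $K$ to be a compact Lie group. The orbit $P$ is then a submanifold of $E$, say of dimension $d$. Put
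\begin{eqnarray*}
N_\phi&=&\mathbb{R}\theta_\phi\oplus E_{1-\theta_\phi},\\
M_\phi&=&\mathrm{span}\{\delta_\psi:\psi=\phi\ \text{or}\ \psi\perp\phi\}.
\end{eqnarray*}
Since $kN_\phi=N_{k\phi}$, the spaces $N_\phi$ form a smooth vector bundle over $P$. Its natural map into $E$ is onto by Postulate 2. Sard's theorem gives $\dim E\le d+\dim N_\phi$.

Each generator $\delta_\psi$ of $M_\phi$ takes an extreme value on $P$, namely 1 or 0, at $\theta_\phi$. So $M_\phi$ annihilates the tangent space there, and
\[
\dim M_\phi\le\dim E-d\le\dim N_\phi .
\]
By Lemma 2(iii), no nonzero member of $N_\phi$ is annihilated by $M_\phi$. Both inequalities are therefore equalities.

This has two consequences. First, $M_\phi$ is the whole annihilator of the tangent space. Second, each $f\in E$ agrees, at $\phi$ and at all points orthogonal to $\phi$, with a unique member $f(\phi)\theta_\phi+V_\phi f$ of $N_\phi$. This defines $V_\phi$ without balance, and $V_\phi$ is positive by Lemma 2(iii).

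Averaging an evaluation over $K$ and normalizing gives a linear functional $\tau$ that equals 1 on $P$. It annihilates the tangent spaces, so it lies in every $M_\phi$. Hence
\[
\tau(f)=f(\phi)+\tau(V_\phi f).
\]
Apply this successively at the answers $\phi_1,\dots,\phi_n$ to a question. Since $V_{\phi_i}$ preserves the values at the other answers,
\[
\tau(f)=\sum_{i=1}^nf(\phi_i)+\tau(V_{\phi_n}\cdots V_{\phi_1}f).
\]
For $f\ge0$, the function in the last term is nonnegative and vanishes on the question. It is zero by Lemma 2(ii). Taking $f=\theta_\psi$ proves Postulate 3.

Choose a $K$-invariant inner product on $E$. All $\theta_\phi$ have the same length $R$. On a line $\Phi_e$ the parallelogram law gives $|x_\phi|^2=4R^2-|e|^2$, which does not depend on $\phi$. So every line has a Euclidean norm, and $\theta$ is symmetric by Theorem 1. Now apply Theorem 2. The summands are isomorphic, because $K$ permutes the components transitively. The converse follows from Subsection A.

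\subsection{Quantum operators and model reduction}

One more condition selects the complex numbers. It says that when two answers are equally likely and the others are excluded, a single phase remains unknown.

As in [1], an e-variable $\theta^a$ is permissible under a group $H$ if $\theta^a(\phi_1)=\theta^a(\phi_2)$ implies $\theta^a(h\phi_1)=\theta^a(h\phi_2)$ for all $h\in H$. Such a group induces a group on the range of $\theta^a$.
\bigskip

\textbf{Theorem 4.} \textit{Let $\Phi$ be connected and satisfy Postulates 1 and 2. Assume either a transitive group as in Theorem 3, or Postulate 3 with $n\ge3$. Assume also that $\{\chi:\theta_\phi(\chi)=\theta_\psi(\chi)=1/2\}$ is a circle for one orthogonal pair $\phi,\psi$. Then the following hold.}

\textit{(i) $\Phi$ is the space of rays of an $n$-dimensional complex Hilbert space, and $\theta_\phi(\psi)=|\langle\phi|\psi\rangle|^2$. The questions are exactly the orthonormal bases, so every unit vector is the answer to a question.}

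\textit{(ii) With $\mu$ the unitarily invariant probability measure,}
\begin{equation}
A^f=n\int\big[(n+1)f(\phi)-\tr f\big]\,|\phi\rangle\langle\phi|\,d\mu(\phi)
\label{op}
\end{equation}
\textit{defines a linear bijection from $E$ onto the self-adjoint operators, and $f(\phi)=\langle\phi|A^f|\phi\rangle$.}

\textit{(iii) Each $\theta^a$ is permissible under the unitaries that permute the answers to $a$. Its range is a simplex, whose vertices form one orbit of the induced group. If $a$ diagonalizes $f$, the values of $f$ in the model reduced to this orbit are the eigenvalues of $A^f$, with multiplicities. They are simple if and only if $f$ determines $\theta^a$ in the reduced model.}
\bigskip

\textit{Proof.} By Theorems 2 and 3, $\Phi$ belongs to a simple Euclidean Jordan algebra. Its lines are Euclidean spheres $S^m$, and the set in the hypothesis is an equator. Hence $m=2$. For $n=2$ this is the Bloch sphere. For $n\ge3$ the real, complex, quaternionic and octonionic cases have $m=1,2,4,8$. This proves (i).

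Each $f\in E$ is now $\langle\phi|A|\phi\rangle$ for a unique self-adjoint $A$. Every $A$ occurs, and $\tr A=\tr f$. By Schur's lemma, $\int|\phi\rangle\langle\phi|d\mu=I/n$. The same lemma, applied to the symmetric tensor square, gives
\[
\int\langle\phi|A|\phi\rangle\,|\phi\rangle\langle\phi|\,d\mu(\phi)=\frac{A+(\tr A)I}{n(n+1)} .
\]
Hence $A^f=A$, which is (ii).

The components of $\theta^a(\psi)$ are the squared moduli of the coordinates of $\psi$ in the basis $a$. They fill the simplex, and the unitaries in (iii) permute them arbitrarily. The inverse image of the set of vertices is $a$ itself. Since $A^f=\sum_{\phi\in a}f(\phi)|\phi\rangle\langle\phi|$, statement (iii) follows.
\bigskip

The rays of a complex Hilbert space of finite dimension $n\ge2$ satisfy the hypotheses, with the unitary group as $K$. The hypotheses are thus necessary and sufficient for the answers to be all the state vectors of such a space, with the Born probabilities.

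\subsection{Convex state spaces}

In much of the literature the starting point is a compact convex set $\Gamma$ of states. It is embedded as the base of a cone that spans a finite-dimensional space $Y$, and its extreme points are the pure states.
\bigskip

\textbf{Theorem 5.} \textit{Suppose that $Y$ has an inner product in which the pure states are unit vectors with nonnegative inner products, and that every state is a mixture of mutually orthogonal pure states. Then $\Gamma$ is the state space of a Euclidean Jordan algebra.}
\bigskip

\textit{Proof.} Let $x_0$ be the unique state of least norm, so that $\langle x_0,x\rangle\ge|x_0|^2$ on $\Gamma$. Write $x_0=\sum_{i=1}^np_i\omega_i$ with orthonormal pure states and $p_i>0$. Then $p_i\ge|x_0|^2=\sum_jp_j^2$ for each $i$. This forces $p_i=|x_0|^2=1/n$.

The barycenter of $m$ orthonormal pure states has squared norm $1/m$. Hence $m\le n$, and if $m=n$ the barycenter is $x_0$. Any mixture of these states has squared norm at least $1/m$. So every state $x$ near $x_0$ is a mixture of $n$ orthonormal pure states with sum $nx_0$. In particular, $nx_0-x$ lies in the cone. Choosing $x$ in the relative interior of $\Gamma$ shows that $x_0$ is also in the relative interior. The affine function $\langle nx_0,\cdot\rangle$ has a minimum there, so it equals 1 on $\Gamma$.

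Let $\Phi$ be the set of pure states. It is compact, being the set of unit vectors in $\Gamma$. Put $\theta_\omega=\langle\omega,\cdot\rangle$. This $\theta$ is sharp and symmetric, and the orthonormal sets with sum $nx_0$ are questions. For $y\in Y$ and small $\epsilon$, the vector $x_0+\epsilon y$ is a multiple of a state near $x_0$. So $y$ is a combination of one such set, and Postulate 2 holds. Apply Theorem 2.
\bigskip

This improves three earlier characterizations.

First, call $\Gamma$ spectral if every state is a mixture of perfectly distinguishable pure states. Call it bit symmetric if its automorphisms act transitively on ordered pairs of such states. M\"uller and Ududec ([19], Theorem 1) show that bit symmetry gives a self-dualizing inner product in which pure states are unit vectors and perfectly distinguishable states are orthogonal. So Theorem 5 applies to a spectral, bit symmetric $\Gamma$. All lines are then equivalent. If there are two components, some line has only two points, so all do, and every component is a point. Hence \emph{a spectral, bit symmetric convex body is a simplex or the state space of a simple Euclidean Jordan algebra}. This is the theorem of [10], with transitivity required only for pairs.

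Second, in Niestegge's finite-dimensional models [12,13] the pure states correspond to sharp atoms, and each observable is a combination of orthogonal atoms summing to 1. He shows that symmetric transition probabilities give a self-dualizing inner product which represents them. Theorem 5 then applies. If instead the compact automorphism group is transitive on pure states, the transition probability is continuous and Theorem 3 applies. In both cases the model is a Jordan algebra, without the strong symmetry used in [13].

Third, Theorem 4 of [14] states that capacity saturation and second-order regularity of the entropy make the cone self-dual, with every vector a combination of orthonormal pure states. Theorem 5 above now gives the Jordan structure, which under capacity saturation is shown in [14] to be equivalent to third-order regularity. Their second-order condition therefore already implies their third-order condition.

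\section{Simple examples}

\subsection{Spin and the rotation group}

Let $\Phi$ be the unit sphere in $\mathbb{R}^3$, with $\theta_\phi(\psi)=(1+\phi\cdot\psi)/2$. The linear e-variables are the affine functions of the spin vector. Theorem 4 gives the spin 1/2 formalism, and the reduced model for a spin component consists of its two extreme values.

Now take instead $\theta_\phi(\psi)=(1+(\phi\cdot\psi)^3)/2$. Postulates 1 and 3 hold, the rotation group is transitive, and the questions are again the antipodal pairs. If this $\theta$ had the form $|\langle\phi|\psi\rangle|^2$ in a complex Hilbert space, the identity $\theta_\phi+\theta_{-\phi}=1$ would put all the vectors in a two-dimensional subspace. The $\theta_\phi$ would then span at most four dimensions. In fact they span the constants and the cubic forms, which make eleven. So additivity cannot be omitted.

\subsection{Two answers without symmetry}

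Let $X$ be the plane with the $\ell^p$ norm, where $1<p<\infty$ and $p\ne2$. For $x=(1,0)$ and $y=2^{-1/p}(1,1)$ we have $x^*(y)=2^{-1/p}$ and $y^*(x)=2^{1/p-1}$. This normed bit satisfies Postulates 1--3, but $\theta$ is not symmetric. So Lemma 8 needs $n\ge3$.

\subsection{Coherent states and eigenvalues}

Let the full permutation group act on the values $u\in\{-1,0,1\}$ of an e-variable. Its two-dimensional irreducible representation has three coherent states $|u\rangle$ at angles of $120^\circ$, and $\frac23\sum_u|u\rangle\langle u|=I$. The construction of [1] gives the operator $\frac23\sum_uu|u\rangle\langle u|$. Its eigenvalues are $\pm1/\sqrt3$, and these are not values of the variable. A group and a resolution of the identity therefore do not suffice to identify the spectrum with a reduced model. Under the hypotheses of Theorem 4, the operator (\ref{op}) does achieve this.

\section{Concluding remarks}

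For questions with finitely many answers, sharpness and additivity leave very little freedom. With a transitive group they give exactly the Euclidean Jordan algebras with isomorphic simple summands. With balance in place of the group, the only non-Jordan components have two answers. On a connected complex system with at least three answers, the unitary group, the Born formula and the operators are all derived.

Additivity is a substantial assumption, and it does not follow from those of [1]. It is, however, stated in terms of e-variables alone, and it holds in quantum theory.

Two problems remain. Variables with infinitely many values, such as position and momentum, are not covered, since the proof uses compactness. And I do not know whether, in the absence of a group, balance follows from Postulates 1 and 2 on a connected space with at least three answers.

\section*{References}

\setlength\parindent{0cm}

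[1] Helland, I.S. ``Symmetry in a space of conceptual variables.'' J. Math. Phys. 60, 052101. (2019).

[2] Helland, I.S. ``When is a set of questions to nature together with sharp answers to those questions in one-to-one correspondence with a set of quantum states?'' arXiv:1909.08834. (2019).

[3] Helland, I.S. ``An alternative foundation of quantum theory.'' Found. Phys. 54, 3; arXiv:2305.06727. (2024).

[4] Helland, I.S. ``The final version of a recent approach towards quantum foundation.'' arXiv:2604.05675. (2026).

[5] Helland, I.S. ``On the Born rule in a new quantum approach.'' arXiv:2609.24269. (2026).

[6] Mielnik, B. ``Geometry of quantum states.'' Commun. Math. Phys. 9, 55-80. (1968).

[7] Segal, I.E. ``Postulates for general quantum mechanics.'' Ann. Math. 48, 930-948. (1947).

[8] Alfsen, E.M. and Shultz, F.W. ``State spaces of Jordan algebras.'' Acta Math. 140, 155-190. (1978).

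[9] Landsman, N.P. ``Poisson spaces with a transition probability.'' Rev. Math. Phys. 9, 29-57. (1997).

[10] Barnum, H. and Hilgert, J. ``Spectral properties of convex bodies.'' J. Lie Theory 30, 315-344; see also arXiv:1904.03753. (2020).

[11] Barnum, H., Ududec, C. and van de Wetering, J. ``Self-duality and Jordan structure of quantum theory follow from homogeneity and pure transitivity.'' arXiv:2306.00362. (2023).

[12] Niestegge, G. ``Quantum transition probability in convex sets and self-dual cones.'' arXiv:2312.13213. (2023).

[13] Niestegge, G. ``Bit symmetry entails the symmetry of the quantum transition probability.'' arXiv:2411.18589. (2024).

[14] Arai, H., Ono, K. and Umekawa, S. ``Entropic derivations of composition rule, spectrality, and quantum theory from intersubjective observables.'' arXiv:2612.11629. (2026).

[15] Rockafellar, R.T. ``Convex Analysis.'' Princeton University Press. (1970).

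[16] Niestegge, G. ``Non-symmetric transition probability in generalized qubit models.'' arXiv:2208.07135. (2022).

[17] Faraut, J. and Kor\'anyi, A. ``Analysis on Symmetric Cones.'' Oxford University Press. (1994).

[18] Jordan, P., von Neumann, J. and Wigner, E. ``On an algebraic generalization of the quantum mechanical formalism.'' Ann. Math. 35, 29-64. (1934).

[19] M\"uller, M.P. and Ududec, C. ``Structure of reversible computation determines the self-duality of quantum theory.'' Phys. Rev. Lett. 108, 130401. (2012).

\end{document}
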